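# The scope of the infinite-domain dichotomy conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dichotomy of Bodirsky and Pinsker for Graph-SAT is the model case of their conjecture that the constraint satisfaction problem (CSP) of every reduct of a finitely bounded homogeneous structure is in P or NP-complete. We do not decide this conjecture. We study which problems it is about.

We prove that an ω-categorical CSP has a template definable in a homogeneous structure with finite signature if and only if the orbits of its model-complete core can be distinguished by a finite colouring of tuples of bounded length. If the core has finite arity, the CSP lies in the scope of the conjecture if and only if it is expressible in the logic SNP. It follows that the core of a reduct of a homogeneous structure with finite signature is again such a reduct whenever it has no algebraicity. No Ramsey hypothesis is needed. The proofs rest on one construction, in which the pairs of a finite structure are linearly ordered and every set is described by its largest pair.

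## 1. Motivation and the result

Bodirsky and Pinsker [6] classified satisfiability problems for formulas about graphs by viewing them as CSPs of structures definable in the random graph. For a structure $\Gamma$ with a finite relational signature, the problem is the following.

**CSP($\Gamma$)**
INSTANCE: A finite structure $S$ with the signature of $\Gamma$.
QUESTION: Is there a homomorphism from $S$ to $\Gamma$?

Call a structure *finitely homogeneous* if it is homogeneous and has a finite relational signature. Call it *finitely bounded* if its age, the class of finite structures that embed into it, is defined by a universal sentence. A *reduct* of $\Delta$ is a structure on the same domain whose relations are first-order definable in $\Delta$.

The Bodirsky–Pinsker conjecture [7] states that CSP($\Gamma$) is in P or NP-complete whenever $\Gamma$ is a reduct of a finitely bounded, finitely homogeneous structure $\Delta$. We say that a problem is *in the scope* of the conjecture if it equals CSP($\Gamma$) for such a $\Gamma$.

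This hypothesis asserts the existence of an auxiliary structure $\Delta$, which the problem does not determine. The problem does determine its *model-complete core*, and classifications usually begin by passing to that core. Mottet and Pinsker [14] showed that this step preserves the hypothesis when $\Delta$ is Ramsey. Two questions arise. Can the scope be recognised from the problem itself? And what survives the passage to the core without the Ramsey property?

Our answers use the following notion.

**Definition 1.** A *code* for a structure $\Gamma$ is a structure $C$ on the same domain, with a finite relational signature, such that tuples with the same quantifier-free type in $C$ lie in the same orbit of $\operatorname{Aut}(\Gamma)$.

The code need not be homogeneous, ω-categorical, or invariant under any automorphism of $\Gamma$.

An ω-categorical structure has *finite arity* if there is a $k$ such that two tuples lie in the same orbit whenever all their corresponding subtuples of length at most $k$ do. A class of finite structures is *in SNP* if it is defined by a sentence $\exists R_1\dots\exists R_s\,\forall x_1\dots\forall x_\ell\ \theta$, where the $R_i$ are relation symbols and $\theta$ is quantifier-free.

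**Theorem 2.** *Let $\Gamma$ be an ω-categorical structure with a finite relational signature, and let $N$ be its model-complete core.*

*(a) CSP($\Gamma$) is the CSP of a reduct of a finitely homogeneous structure if and only if $N$ has a code.*

*(b) If $N$ has finite arity, then CSP($\Gamma$) is in the scope of the Bodirsky–Pinsker conjecture if and only if CSP($\Gamma$) is in SNP.*

We derive this from a theorem about structures. Recall that $\Gamma$ has *no algebraicity* if, for every finite set $A$, all orbits outside $A$ of the pointwise stabiliser of $A$ are infinite.

**Theorem 3.** *Let $\Gamma$ be a countable relational structure with domain $V$.*

*(a) The following are equivalent.*

1. *$\Gamma$ is first-order interpretable in a finitely homogeneous structure.*
2. *$\Gamma$ has a code.*
3. *There are $k$ and $q$ such that every finite $F\subseteq V$ admits a colouring of $F^k$ with $q$ colours with this property: any two injective tuples over $F$ of equal length that lie in different orbits of $\operatorname{Aut}(\Gamma)$ have corresponding $k$-subtuples, repetitions allowed, of different colours.*

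*(b) If $\Gamma$ is finitely homogeneous, then it is first-order interpretable in a finitely bounded, finitely homogeneous structure if and only if its age is in SNP.*

*If $\Gamma$ has no algebraicity, then in both parts "first-order interpretable in" may be replaced by "a reduct of".*

**Corollary 4.** *Let $N$ be the model-complete core of a finite-signature reduct of a finitely homogeneous structure $\Delta$.*

*(a) $N$ is interpretable in a finitely homogeneous structure $\Delta'$.*

*(b) If $\Delta$ is finitely bounded and $N$ has finite arity, then $\Delta'$ can be chosen finitely bounded.*

*(c) If $N$ has no algebraicity, then in both cases $N$ can be taken to be a reduct of $\Delta'$.*

These results fall short of the main question. They give no new algorithm, and they neither prove nor refute the dichotomy. For cores of infinite arity they do not characterise when the base structure can be chosen finitely bounded.

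## 2. Discussion of our strategy

The usual way to make a class homogeneous is to add relations that record what an amalgamation must know; see Covington [8]. This can fail, as Atserias and Toruńczyk show [1]. Rydval [16] studied the complexity of such questions for SNP sentences. Bodirsky, Knäuer and Starke [4] introduced the logic ASNP, which captures the scope of the conjecture by requiring the *guessed* relations to have the amalgamation property. Theorem 3(b) needs amalgamation only for the *input* relations.

The difficulty is that codes and SNP witnesses need not amalgamate. Two extensions of a structure may carry witnesses that disagree on the common part, and no single witness need extend both.

We therefore make no attempt to reconcile them. Every pair of points carries its own witness, the pairs are linearly ordered, and a finite set is described only by the witness of its largest pair. A one-point amalgamation creates exactly one new pair. We make this pair the largest and give it a freshly chosen witness for the whole amalgam. Older witnesses are never consulted about a set that contains the new pair.

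Several ingredients have precedents.

- Amalgamating through the link of the one new pair appears in Sullivan's work on hypertournaments, as described in [12].
- Konečný [12] completes partial hypertournaments by ordering the pairs and letting an extremal missing pair decide each tuple. There the order is a device of the proof and the link is constant. Here the order belongs to the structure and the link stores an arbitrary witness.
- Codes are a form of Walsberg's trace definability [17].
- Removing algebraicity by replacing points with infinite classes is standard. Pinsker, Rydval, Schöbi and Spiess [15] use such a construction for the conjecture.

## 3. Tools from model theory

All structures are countable and relational, and all relation symbols have positive arity. We use the following facts; see [11] and [3].

**Ryll-Nardzewski.** A structure is ω-categorical if and only if its automorphism group has finitely many orbits on $n$-tuples for every $n$. We include finite structures here. In an ω-categorical structure, the definable relations are exactly the invariant ones. Finitely homogeneous structures are ω-categorical and have quantifier elimination. A structure with a code is ω-categorical, since a code has finitely many quantifier-free $n$-types for each $n$.

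**Fraïssé.** Let $\mathcal K$ be a class of finite structures in a finite relational signature. Suppose it is closed under isomorphisms and substructures and has arbitrarily large members. Suppose also that any $S_1,S_2\in\mathcal K$ on $A\cup\{a\}$ and $A\cup\{b\}$ that agree on $A$ are substructures of a member of $\mathcal K$ on $A\cup\{a,b\}$. Here $a\ne b$ lie outside $A$, and $A$ may be empty.

Then $\mathcal K$ is the age of a countably infinite homogeneous structure $\Delta$. Every extension in $\mathcal K$ of a finite substructure of $\Delta$ can be realised in $\Delta$ over that substructure. The structure $\Delta$ is finitely bounded if and only if there is an $m$ such that a finite structure belongs to $\mathcal K$ whenever all its substructures with at most $m$ elements do.

**Cores [2, 3].** Two ω-categorical structures with the same finite signature have the same CSP if and only if they are homomorphically equivalent. Every ω-categorical structure is homomorphically equivalent to an ω-categorical *model-complete core* $N$, unique up to isomorphism. This is a structure whose endomorphisms map every tuple into its own orbit. Every orbit of tuples in $N$ has a primitive positive definition.

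A *first-order interpretation* of $\Gamma$ in $\Delta$ is a surjection $I$ from a definable set $X\subseteq\Delta^d$ onto the domain of $\Gamma$. It is required that the preimages of equality and of the relations of $\Gamma$ are definable. Every automorphism of $\Delta$ induces an automorphism of $\Gamma$ through $I$.

The easy directions of our theorems come from the next lemma.

**Lemma 5.** *Let $\Gamma$ be interpretable in a finitely homogeneous structure $\Delta$. Then $\Gamma$ has a code. If $\Delta$ is finitely bounded and $\Gamma$ has a finite signature, then both the age of $\Gamma$ and CSP($\Gamma$) are in SNP.*

*Proof.* Let $I\colon X\to V$ be the interpretation. For a map $f\colon S\to\Delta^d$, a relation $R$ of $\Delta$ or equality, of arity $r$, and indices $i_1,\dots,i_r\le d$, put
$$R^f_{i_1,\dots,i_r}=\{(s_1,\dots,s_r)\in S^r : R(f(s_1)_{i_1},\dots,f(s_r)_{i_r})\}.$$

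Choose $f\colon V\to X$ with $I\circ f=\mathrm{id}$. The finitely many relations $R^f_{i_1,\dots,i_r}$ form a code. Indeed, if $\bar v$ and $\bar w$ have the same quantifier-free type with respect to them, then $f(\bar v)$ and $f(\bar w)$ have the same quantifier-free type in $\Delta$. An automorphism of $\Delta$ maps one to the other, and it induces an automorphism of $\Gamma$ mapping $\bar v$ to $\bar w$.

For the second claim, given a finite $S$, guess these relations for an unknown map $f\colon S\to\Delta^d$. A guess comes from an actual map exactly when two conditions hold:

- the guessed equality is an equivalence relation on $S\times\{1,\dots,d\}$ respected by the other guessed relations;
- the quotient satisfies the universal sentence defining the age of $\Delta$.

Both conditions are universal. By quantifier elimination, so are the conditions that $f$ maps into $X$ and that $I\circ f$ is a homomorphism, or an embedding. ∎

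## 4. Overview of the proof

Section 5 introduces coding systems, which cover both codes and SNP witnesses. Section 6 turns a coding system for a structure without algebraicity into a finitely homogeneous structure. Section 7 shows that this structure is finitely bounded when the coding system comes from an SNP sentence. Section 8 removes the assumption on algebraicity and proves Theorem 3. Section 9 applies the result to cores.

## 5. Additional conventions

Let $\Gamma$ be ω-categorical with domain $V$. A *type* on a finite set $S$ is an orbit of $\operatorname{Aut}(\Gamma)$ on the injective maps $S\to V$. Types can be restricted to subsets and transported along bijections. We write $p|U$ and $D|U$ for the restriction of a type $p$ and of a structure $D$ to a subset $U$.

**Definition 6.** A *coding system* for $\Gamma$ consists of a finite relational signature $\tau$, a class $\mathcal C$ of finite $\tau$-structures closed under isomorphisms and substructures, and a type $[D]$ on the domain of each $D\in\mathcal C$. We require that:

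- the map $D\mapsto[D]$ commutes with isomorphisms and with restriction to subsets;
- every type is of the form $[D]$.

We use two kinds of coding system.

*From a code $C$.* Let $\mathcal C$ be the age of $C$. By Definition 1, all embeddings of $D\in\mathcal C$ into $C$ lie in one orbit of $\operatorname{Aut}(\Gamma)$. Let $[D]$ be this orbit. Every type arises, by pulling $C$ back along one of its representatives.

*From an SNP sentence.* Suppose $\Gamma$ is homogeneous with finite signature $\sigma$, and its age is defined by $\exists R_1\dots\exists R_s\forall x_1\dots\forall x_\ell\,\theta$. Let $\tau=\sigma\cup\{R_1,\dots,R_s\}$, and let $\mathcal C$ be the class of finite models of $\forall x_1\dots\forall x_\ell\,\theta$. The embeddings into $\Gamma$ of the $\sigma$-part of $D\in\mathcal C$ form a single orbit, by homogeneity. Let $[D]$ be this orbit.

Every type arises, because every member of the age has an expansion in $\mathcal C$. Two members of $\mathcal C$ on the same set have the same type if and only if their $\sigma$-parts coincide.

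## 6. The amalgamation class

In this section $\Gamma$ is ω-categorical without algebraicity, and $(\tau,\mathcal C,[\,\cdot\,])$ is a coding system for $\Gamma$.

### 6.1. Definition of the class

The new signature contains:

- a 4-ary symbol $\prec$;
- an $(r+2)$-ary symbol $R^*$ for every $r$-ary $R\in\tau$;
- a unary symbol $P_O$ for every orbit $O$ of $\operatorname{Aut}(\Gamma)$ on $V$.

We consider finite structures $S$ in this signature that satisfy the following.

**(K1)** The relation $\prec$ encodes a strict linear order on the two-element subsets of $S$. That is, ${\prec}(a,b,c,d)$ holds exactly when $a\neq b$, $c\ne d$, and $\{a,b\}$ precedes $\{c,d\}$. Moreover, $R^*(a,b,\bar x)$ implies $a\neq b$ and $R^*(b,a,\bar x)$.

We may thus write $R^*(t,\bar x)$ for a two-element set $t$. For $U\subseteq S$ with $|U|\ge2$, let $t(U)$ be the largest two-element subset of $U$. Let $S\langle U\rangle$ be the $\tau$-structure on $U$ in which
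$$R(\bar x)\iff R^*(t(U),\bar x).$$
The definition gives at once:
$$t(U)\subseteq W\subseteq U\quad\Longrightarrow\quad t(W)=t(U)\ \text{ and }\ S\langle W\rangle=S\langle U\rangle|W. \tag{1}$$

Let $\mathcal K$ be the class of finite structures $S$ that satisfy (K1) and the following.

**(K2)** There is a type $p$ on $S$ such that:

- $P_O(x)$ holds if and only if $p|\{x\}$ is the orbit $O$;
- for every $U\subseteq S$ with $|U|\ge2$, we have $S\langle U\rangle\in\mathcal C$ and $[S\langle U\rangle]=p|U$.

The type $p$ is unique. For $|S|\ge2$ it equals $[S\langle S\rangle]$, and otherwise the unary relations determine it. We denote it by $p_S$.

Since $S\langle U\rangle$ depends only on the substructure induced on $U$, the class $\mathcal K$ is closed under substructures, and $p_{S|U}=p_S|U$. It is also closed under isomorphisms, and isomorphisms preserve these types.

Note that (K2) asks different pairs to agree on the *type* of a set. It does not ask them to agree on any relation of $\tau$.

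### 6.2. Extension and amalgamation

**Lemma 7.** *Let $S\in\mathcal K$ and $x\notin S$, and let $p$ be a type on $S\cup\{x\}$ with $p|S=p_S$. Then $S$ is a substructure of some $S'\in\mathcal K$ on $S\cup\{x\}$ with $p_{S'}=p$.*

*Proof.* Choose $D\in\mathcal C$ with $[D]=p$. Place the pairs containing $x$ above all pairs of $S$, in any order. For each such pair $t$, let $R^*(t,\bar y)$ hold if and only if $R(\bar y)$ holds in $D$. For a pair $t\subseteq S$, let $R^*(t,\bar y)$ be false whenever $x$ occurs in $\bar y$. Define the unary relations on $x$ according to $p$.

Let $|U|\ge2$. If $x\notin U$, then $S'\langle U\rangle=S\langle U\rangle$. If $x\in U$, then $x\in t(U)$, so $S'\langle U\rangle=D|U$. In both cases $S'\langle U\rangle$ lies in $\mathcal C$ and has type $p|U$. ∎

Since $V$ is infinite, Lemma 7 shows that $\mathcal K$ has arbitrarily large members.

**Lemma 8.** *Let $S_1,S_2\in\mathcal K$ have domains $A\cup\{a\}$ and $A\cup\{b\}$, where $a\neq b$ lie outside $A$, and suppose they agree on $A$. Then both are substructures of some $S\in\mathcal K$ on $A\cup\{a,b\}$.*

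*Proof.* The types $p_{S_1}$ and $p_{S_2}$ agree on $A$, so they have representatives $f_1$ and $f_2$ that agree on $A$. As $\Gamma$ has no algebraicity, we can compose $f_2$ with an automorphism fixing $f_1[A]$ pointwise so that $f_2(b)\ne f_1(a)$. Then $f_1\cup f_2$ is injective. Its type $p$ extends both $p_{S_1}$ and $p_{S_2}$. Choose $D\in\mathcal C$ with $[D]=p$.

The linear orders on the pairs of $S_1$ and of $S_2$ agree on the pairs of $A$, so they have a common linear extension. The only remaining pair is $\{a,b\}$, which we place on top.

It remains to define $R^*(t,\bar y)$ when both $a$ and $b$ occur in $t$ or $\bar y$. Let it hold exactly when $t=\{a,b\}$ and $R(\bar y)$ holds in $D$. The resulting structure $S$ satisfies (K1) and has $S_1$ and $S_2$ as substructures.

We check (K2) for $p$. The condition on the unary relations is inherited from $S_1$ and $S_2$. A set $U$ that omits $a$ or $b$ lies in one of $S_1$ and $S_2$, where the condition holds. A set $U$ that contains both has $t(U)=\{a,b\}$. Hence $S\langle U\rangle=D|U$, which lies in $\mathcal C$ and has type $p|U$. ∎

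### 6.3. The limit

**Proposition 9.** *The class $\mathcal K$ is the age of a finitely homogeneous structure $\Delta$, and $\Gamma$ is isomorphic to a reduct of $\Delta$.*

*Proof.* The first claim follows from Lemma 8 and Fraïssé's theorem. Every finite subset $S$ of $\Delta$ carries a type $p_S$, and these types are compatible with restriction.

Call an injective map $h\colon S\to V$ *good* if $h\in p_S$. The empty map is good. We show that good maps form a back-and-forth system.

*Forth.* Let $h$ be good on $S$, and let $x\in\Delta\setminus S$. Take $g\in p_{S\cup\{x\}}$. Both $g|S$ and $h$ lie in $p_S$, so $\alpha\circ g|S=h$ for some $\alpha\in\operatorname{Aut}(\Gamma)$. Then $\alpha\circ g$ is a good extension of $h$.

*Back.* Let $v\in V\setminus h[S]$, and let $x$ be a new point. Let $p$ be the type of $h\cup\{x\mapsto v\}$. Lemma 7 gives an extension $S'\in\mathcal K$ of $S$ with type $p$. Realise $S'$ in $\Delta$ over $S$, and let $x'$ be the image of $x$. Then $h\cup\{x'\mapsto v\}$ is good.

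We obtain a bijection from $\Delta$ to $V$ whose finite restrictions are all good. Use it to identify the two domains. An automorphism of $\Delta$ preserves the types $p_S$, so it maps every tuple into its $\operatorname{Aut}(\Gamma)$-orbit. Hence it preserves every relation of $\Gamma$. By Ryll-Nardzewski's theorem these relations are definable in $\Delta$. ∎

## 7. Finitely many bounds

Condition (K2) refers to arbitrarily large sets. When the coding system comes from an SNP sentence, it can nevertheless be checked on small sets.

**Proposition 10.** *Let $\Gamma$ be finitely homogeneous without algebraicity, with age in SNP. Then the structure $\Delta$ built from the corresponding coding system is finitely bounded.*

*Proof.* Use the notation $\sigma,\tau,\ell$ of Section 5, and let $r$ be the maximal arity in $\tau$. Put
$$m=\max(6,\ \ell+2,\ r+4).$$
Let $S$ be a finite structure all of whose substructures with at most $m$ elements are in $\mathcal K$. We show that $S\in\mathcal K$, and we may assume $|S|>m$.

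Every instance of (K1) involves at most $\max(6,r+2)$ elements, so (K1) holds.

Let $U\subseteq S$ with $|U|\ge2$. Any $\ell$ elements of $U$, together with $t(U)$, form a set $W$ with at most $m$ elements. By (1), $S\langle U\rangle|W=S\langle W\rangle$, and this structure is in $\mathcal C$. So $\theta$ holds for all $\ell$-tuples of $S\langle U\rangle$, which means that $S\langle U\rangle\in\mathcal C$.

Put $p=[S\langle S\rangle]$. To prove $[S\langle U\rangle]=p|U$, it suffices to show that $S\langle U\rangle$ and $S\langle S\rangle|U$ have the same $\sigma$-part. Let $R\in\sigma$, and let $\bar x$ be a tuple over $U$ of the arity of $R$. Let $W'$ consist of $t(U)$ and the entries of $\bar x$, and put $W=W'\cup t(S)$.

Then $|W|\le r+4$, so $S|W\in\mathcal K$. By (K2) for $S|W$, the structures $S\langle W'\rangle$ and $S\langle W\rangle|W'$ have the same type, and hence the same $\sigma$-part. By (1),
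$$S\langle W'\rangle=S\langle U\rangle|W'\qquad\text{and}\qquad S\langle W\rangle=S\langle S\rangle|W.$$
Therefore $R(\bar x)$ holds in $S\langle U\rangle$ if and only if it holds in $S\langle S\rangle$.

Finally, let $x\in S$ and $W=\{x\}\cup t(S)$. By (1), $p_{S|W}=p|W$. So (K2) for $S|W$ shows that the unary relations at $x$ agree with $p$. Thus $S$ satisfies (K2). ∎

## 8. Removing algebraicity

For a structure $\Gamma$ with domain $V$, let $\pi\colon V\times\mathbb N\to V$ be the projection. Let $\Gamma^{\pi}$ be the structure on $V\times\mathbb N$ whose relations are the preimages under $\pi$ of the relations of $\Gamma$. Let $\Gamma^\flat$ be its expansion by the kernel $\sim$ of $\pi$.

The structures $\Gamma^\pi$ and $\Gamma$ are homomorphically equivalent, and $\pi$ is an interpretation of $\Gamma$ in $\Gamma^\flat$.

**Lemma 11.** *The structure $\Gamma^\flat$ has no algebraicity. If $\Gamma$ has a code, then so does $\Gamma^\flat$. If $\Gamma$ is finitely homogeneous with age in SNP, then so is $\Gamma^\flat$.*

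*Proof.* For $\alpha\in\operatorname{Aut}(\Gamma)$ and any family $(\beta_v)_{v\in V}$ of permutations of $\mathbb N$, the map $(v,n)\mapsto(\alpha(v),\beta_v(n))$ is an automorphism of $\Gamma^\flat$. So $\Gamma^\flat$ has no algebraicity. Moreover, two tuples with the same equality pattern lie in the same orbit whenever their projections do.

Consequently $C^\flat$ is a code for $\Gamma^\flat$ whenever $C$ is a code for $\Gamma$. For the same reason, $\Gamma^\flat$ is homogeneous whenever $\Gamma$ is.

A finite structure embeds into $\Gamma^\flat$ if and only if $\sim$ is an equivalence relation respected by all its other relations and the quotient embeds into $\Gamma$. Take an SNP sentence for the age of $\Gamma$ and replace equality by $\sim$. Add universal axioms stating that $\sim$ is an equivalence relation respected by all input and guessed relations. The resulting sentence defines the age of $\Gamma^\flat$. ∎

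*Proof of Theorem 3.* (a) Lemma 5 shows that 1 implies 2.

Suppose that 2 holds. By Lemma 11 and Proposition 9, $\Gamma^\flat$ is a reduct of a finitely homogeneous structure, in which $\pi$ interprets $\Gamma$. So 1 holds. If $\Gamma$ has no algebraicity, Proposition 9 applies to $\Gamma$ itself.

To see that 2 implies 3, let $k$ bound the arities of the code, and colour each $k$-tuple by its quantifier-free type in the code.

Conversely, the property in 3 is inherited when a colouring is restricted to a subset of $F$. By König's lemma there is therefore a $q$-colouring of $V^k$ that has this property on every finite set. Its colour classes are the relations of a code.

(b) One direction is Lemma 5. For the other, apply Propositions 9 and 10 to $\Gamma^\flat$, using Lemma 11. If $\Gamma$ has no algebraicity, apply them to $\Gamma$ itself. ∎

## 9. Classification of the scope

It remains to show that codes and SNP definitions pass to the core.

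**Lemma 12.** *If $\Gamma$ has a code, then so does its model-complete core $N$.*

*Proof.* Let $g\colon N\to\Gamma$ and $h\colon\Gamma\to N$ be homomorphisms. The endomorphism $hg$ preserves orbits, so $g$ is injective. Pull a code $C$ of $\Gamma$ back to $N$ along $g$.

Suppose that $\bar x$ and $\bar y$ have the same quantifier-free type in the pullback. Then $g(\bar x)$ and $g(\bar y)$ have the same quantifier-free type in $C$. Hence $\alpha g(\bar x)=g(\bar y)$ for some $\alpha\in\operatorname{Aut}(\Gamma)$.

Both $h\alpha g$ and $hg$ are endomorphisms of $N$. So the tuple $h\alpha g(\bar x)=hg(\bar y)$ lies in the orbit of $\bar x$ and in the orbit of $\bar y$. These two orbits therefore coincide. ∎

Suppose now that $N$ has finite arity, witnessed by $k\ge2$. Let $N^+$ have the domain of $N$ and one relation for each orbit of injective tuples of length at most $k$. Then $N^+$ is finitely homogeneous, and every relation of $N$ has a quantifier-free definition in $N^+$. Since $N^+$ and $N$ have the same automorphisms, one has no algebraicity exactly when the other has none.

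**Lemma 13.** *If CSP($N$) is in SNP, then so is the age of $N^+$.*

*Proof.* Call a finite structure $S$ in the signature of $N^+$ *complete* if:

- its relations contain only injective tuples;
- every injective tuple of length at most $k$ lies in exactly one relation.

This is a universal condition, and every member of the age satisfies it. A homomorphism from a complete structure to $N^+$ is an embedding: it is injective because $k\ge2$, and it reflects relations because distinct orbits are disjoint. So it suffices to express in SNP that $S$ maps homomorphically to $N^+$.

Fix a primitive positive definition $\varphi_O$ in $N$ of each relation $O$ of $N^+$. Since $O$ is non-empty and consists of injective tuples, the equality atoms of $\varphi_O$ do not force two distinct free variables to coincide. They can therefore be eliminated by substitution.

Form a structure $S'$ by replacing every tuple $\bar x\in O^S$ with a copy of $\varphi_O(\bar x)$, using fresh elements for the quantified variables. Then $S$ maps to $N^+$ if and only if $S'$ maps to $N$.

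The elements of $S'$ are the elements of $S$ and the triples $(O,\bar x,j)$, where $\bar x\in O^S$ and $j$ indexes a quantified variable of $\varphi_O$. Thus each element is given by a tag from a fixed finite set together with a tuple over $S$ of length at most $k$. Which tagged tuples are elements is a quantifier-free condition on $S$, and so is equality of elements.

A relation on the domain of $S'$ can therefore be guessed as finitely many relations on $S$, one for each sequence of tags. Likewise, a universal sentence about such relations translates into a universal sentence over $S$.

Now guess a structure $S''$ on the domain of $S'$, in the signature of $N$. Require that it contains all tuples of all the copies $\varphi_O(\bar x)$; this is a universal condition. Require also that $S''$ satisfies the SNP sentence for CSP($N$). If $S'$ maps to $N$, we can take $S''=S'$. Conversely, a homomorphism from any such $S''$ to $N$ is a homomorphism from $S'$ to $N$. ∎

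*Proof of Theorem 2.* (a) Suppose that CSP($\Gamma$) = CSP($\Gamma'$) for a reduct $\Gamma'$ of a finitely homogeneous structure. Then $\Gamma$ and $\Gamma'$ are homomorphically equivalent, so $N$ is also the model-complete core of $\Gamma'$. By Lemmas 5 and 12, $N$ has a code.

Conversely, suppose $N$ has a code. By Lemma 11 and Proposition 9, $N^\flat$ is a reduct of a finitely homogeneous structure. Hence so is $N^\pi$, which has the same CSP as $\Gamma$.

(b) Every problem in the scope is in SNP, by Lemma 5.

Conversely, suppose that CSP($\Gamma$) = CSP($N$) is in SNP. By Lemma 13, the age of $N^+$ is in SNP. By Lemma 11 and Propositions 9 and 10, $(N^+)^\flat$ is a reduct of a finitely bounded, finitely homogeneous structure $\Delta$.

Replacing equality by $\sim$ in the quantifier-free definitions of the relations of $N$ in $N^+$ defines $N^\pi$ in $(N^+)^\flat$. So $N^\pi$ is a reduct of $\Delta$, and it has the same CSP as $\Gamma$. ∎

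*Proof of Corollary 4.* By Lemmas 5 and 12, $N$ has a code, so Theorem 3(a) gives (a).

If $\Delta$ is finitely bounded, then CSP($N$) is in SNP by Lemma 5. If $N$ also has finite arity, then Lemma 13 shows that Theorem 3(b) applies to $N^+$. As $N$ is a reduct of $N^+$, this gives (b).

Part (c) is the last sentence of Theorem 3. ∎

The same argument gives an equivalent form of the conjecture that does not mention bounds.

**Corollary 14.** *The Bodirsky–Pinsker conjecture holds if and only if CSP($\Gamma$) is in P or NP-complete for every finite-signature reduct $\Gamma$ of a finitely homogeneous structure whose age is in SNP.*

*Proof.* A universally defined class is in SNP, so the second statement implies the first.

Conversely, let $\Gamma$ be a reduct of a finitely homogeneous $\Delta_0$ with age in SNP. By quantifier elimination, $\Gamma^\pi$ is a reduct of $\Delta_0^\flat$. By Lemma 11 and Propositions 9 and 10, $\Delta_0^\flat$ is a reduct of a finitely bounded, finitely homogeneous structure. Hence CSP($\Gamma$) = CSP($\Gamma^\pi$) is in the scope of the conjecture. ∎

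We finish with two examples showing that neither condition in Theorem 2(b) can be omitted.

**The finite arity hypothesis.** Let $W$ be the countably infinite vector space over $\mathbb F_2$, with the relations $x+y=z$ and $x\ne y$. Its endomorphisms are the injective linear maps, so $W$ is a model-complete core.

An instance of CSP($W$) is satisfiable if and only if, for each constraint $x\neq y$, the equations have a solution in $\mathbb F_2$ that separates $x$ from $y$. These solutions can be guessed as one ternary relation, so CSP($W$) is in SNP.

Macpherson [13] proved that no infinite group is interpretable in a finitely homogeneous structure. By Theorem 3(a), $W$ has no code. By Theorem 2(a), CSP($W$) is not the CSP of any reduct of a finitely homogeneous structure.

**The SNP condition.** Henson's homogeneous digraphs [10] are their own codes, and some of them have an undecidable CSP [5]. Adding the relations $\neq$ and non-adjacency turns each of them into a core of finite arity, and does not make the CSP easier. An undecidable problem is not in SNP. Non-dichotomy results for further ω-categorical templates are given in [9].

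Two questions remain. We do not know whether Theorem 2(b) holds for every core that has a code. We also give no example of a finitely homogeneous structure whose age is in SNP but which is not itself finitely bounded. Theorem 3(b) shows that, up to interpretations, the two properties cannot be told apart.
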